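# A short proof that the first measurable can be the first inaccessible

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gitik, Hayut and Karagila proved that if GCH holds and $\kappa$ is $\kappa^{++}$-supercompact, then in a symmetric extension $\kappa$ is both the least measurable and the least inaccessible cardinal. We give a short proof that quotes no theorem about Radin forcing. We force with the open sets of a space of finite chains, and we obtain the normal measure directly by counting symmetric sets.

## 1. Introduction

In ZF, an uncountable cardinal $\kappa$ is *measurable* if it carries a nonprincipal $\kappa$-complete ultrafilter. Such an ultrafilter is a *normal measure* if it is closed under diagonal intersections. An uncountable $\kappa$ is *inaccessible* if no function from a member of $V_\kappa$ into $\kappa$ is cofinal.

Jech [6] showed that $\omega_1$ can be measurable. Apter [1] showed that the least measurable can be the least regular limit cardinal, and Hayut and Karagila [5] that it can be the least Mahlo cardinal. Gitik, Hayut and Karagila [3] made it the least inaccessible, with $\mathsf{DC}_{<\kappa}$ and with choice below $\kappa$. Theirs is the only previous proof of this theorem that I know. Mohammadpour, Rajala and Thei [11] obtain a related result from determinacy, for a weaker notion of inaccessibility and without choice below $\kappa$.

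**Theorem (ZFC).** *Let $\lambda=2^\kappa$. Suppose that $j:V\to M$ is elementary with critical point $\kappa$, that $M^\lambda\subseteq M$, and that $\mathcal P(\mathcal P(\lambda))\subseteq M$. Then $V$ has symmetric extensions $N\subseteq N'$ with the following properties.*

1. *In both, $\mathsf{DC}_{<\kappa}$ holds, $\kappa$ is inaccessible and carries a normal measure, and $V_\kappa\models\mathsf{ZFC}$.*
2. *In $N$, $\kappa$ is not Mahlo.*
3. *In $N'$, $\kappa$ is the least inaccessible and the least measurable cardinal.*

The hypothesis holds if $\kappa$ is $2^\lambda$-supercompact. In particular it holds if GCH holds and $\kappa$ is $\kappa^{++}$-supercompact. So we recover the main theorem of [3] in full (Theorems 2.1, 3.1 and 3.2 there). The separate lower bound $o(\kappa)\geq\kappa+1$ of [3] is not treated here.

### What is new

We keep the plan of [3]: add a supercompact Radin club of singular cardinals, pass to a symmetric model, and collapse the gaps of the club. The simplifications are these.

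* **The measure comes from counting.** In [3] the supercompact measures are projected to a second coherent sequence. The projected club is proved generic by the Mathias criterion, and Radin's theorem gives a measure in the model it generates. Every symmetric set of ordinals is then captured by a small forcing over that model. We need none of these steps. There are $\lambda^+$ measures and only $\lambda$ symmetric sets, and this lets us write down a name for the normal measure (Section 6).
* **The forcing is a topology.** The Prikry property says that closures of open sets are open, and factorization says that a certain map is locally constant. We prove both outright (Section 3). This replaces the theory that [3] imports from [9], as well as the strong Prikry property with trees.
* **Singularity is one application of Fodor's lemma**, with no cases on cofinality (Section 4).

Deriving measure sequences from an embedding, and getting a measure from a repeat point, are ideas from Radin's work [12]. The supercompact version of his forcing is due to Foreman and Woodin [2]. The permutations come from [3, 4], and the idea of bounding and reflecting in Lemma 10 is also in [3]. Topologies on finite sequences defined by ultrafilters are classical [14], as is the link between extremal disconnectedness and Prikry-type forcing [13]. Section 7 follows [3] and uses the arguments of Jech [6] and Lévy and Solovay [10].

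### Two routine facts

We assume the basics of forcing and symmetric extensions [7]. In the first two lemmas $\kappa$ is an uncountable cardinal.

**Lemma 1 (ZF).** *Let $\mathcal U$ be a proper filter on $\kappa$ containing all final segments. If every regressive $f:\kappa\to\kappa$ is constant on a member of $\mathcal U$, then $\mathcal U$ is a normal measure.*

*Proof.* Two-valued functions show that $\mathcal U$ is an ultrafilter. Given a sequence $\langle X_\beta:\beta<\kappa\rangle$ of sets in $\mathcal U$, send $\alpha$ to the least $\beta<\alpha$ with $\alpha\notin X_\beta$, or to $0$ if there is none. If this function has constant value $\beta$ on $Y\in\mathcal U$, then $Y\cap X_\beta$ is contained in the diagonal intersection. Since final segments are in $\mathcal U$, $\kappa$-completeness follows. ∎

**Lemma 2.** *Let $\kappa$ be inaccessible in $K^+\models\mathsf{ZFC}$, and let $K$ be an inner model of $K^+$ closed under ${<}\kappa$-sequences. Let $K'$ be the symmetric extension of $K$ given by a $\kappa$-complete filter of groups and a $K^+$-generic $H$. Suppose that for all $\mu<\kappa$:*

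(a) *every $f:\mu\to K^+$ in $K^+[H]$ has its range inside a set $Y\in K^+$ with $|Y|^{K^+}<\kappa$;*

(b) *$K^+[H]$ has fewer than $\kappa$ subsets of $\mu$, and they all lie in $K'$.*

*Then $K'$ is closed under ${<}\kappa$-sequences in $K^+[H]$. The two models have the same $V_\kappa$, $\kappa$ is inaccessible in both, and $K'\models\mathsf{DC}_{<\kappa}$.*

*Proof.* By (a) and (b), $\kappa$ is inaccessible in $K^+[H]$. Given $f:\mu\to K'$, choose hereditarily symmetric names for its values. By (a) they all occur in a sequence $\langle\dot x_i:i<\nu\rangle\in K^+$ of such names, with $\nu<\kappa$. This sequence is in $K$, so $\langle\dot x_i^H:i<\nu\rangle\in K'$ by completeness of the filter. Now $f$ is its composition with a map $\mu\to\nu$, which is in $K'$ by (b). This proves closure.

Agreement on $V_\kappa$ follows by induction on rank, so $\kappa$ is inaccessible in $K'$. The sequences required by $\mathsf{DC}_{<\kappa}$ can be chosen in $K^+[H]$, and they lie in $K'$ by closure. ∎

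## 2. Points and measures

Fix $\kappa$, $\lambda$ and $j$ as in the Theorem. For an ultrafilter $W$, write $\forall^W y$ for "for $W$-almost all $y$".

A *base* is a set $a\subseteq\lambda$ with $|a|<\kappa$ such that $\kappa_a=a\cap\kappa$ is an inaccessible cardinal. Write $b\prec a$ if $b\subseteq a$ and $|b|<\kappa_a$. This relation is transitive and implies $\kappa_b<\kappa_a$.

We define the *points* with base $a$ by recursion on $\kappa_a$. Let $P_a$ be the set of points with base $\prec a$. A point with base $a$ is a pair
$$z=(a,\langle W_\xi:\xi<\ell\rangle),\qquad \ell<|a|^+,$$
where the $W_\xi$, called the *measures of $z$*, are $\kappa_a$-complete ultrafilters on $P_a$ satisfying (P1)–(P3) below. We write $a_z,\kappa_z,\ell_z,P_z$ for $a,\kappa_a,\ell,P_a$.

**(P1)** If $\xi<\ell$ and $\alpha\in a$, then $\forall^{W_\xi}y\ (\alpha\in a_y)$.

**(P2)** Let $\xi<\zeta<\ell$ and $A\subseteq P_a\times P_a$. If $\forall^{W_\xi}x\,\forall^{W_\zeta}y\ (x,y)\in A$, then $W_\zeta$-almost every $y$ has a measure $W$ such that $\forall^W x\ (x,y)\in A$.

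**(P3)** If $\xi<\ell$ and $R$ well-orders a subset of $a$ in type at least $\ell$, then $\forall^{W_\xi}y\ \big(\ell_y<\operatorname{otp}(R\restriction a_y)\big)$.

Let $P$ be the set of all points. Write $y\prec z$, and say that $y$ is *below* $z$, if $a_y\prec a_z$.

Call a set *$z$-small* if its size is less than the first inaccessible above $|a_z|$. Such sets have size less than $\kappa$. By induction, $P_z$ and the set of points with base $a_z$ are $z$-small: there are at most $2^{|a_z|}$ bases $\prec a_z$, and each carries fewer than $\kappa_z$ points. In particular $|P|\leq\lambda^{<\kappa}=\lambda$.

For an ultrafilter $W$, put $j_*W=\{j[X]:X\in W\}$.

**Lemma 3.** *The recursion*
$$z_\zeta=\big(j[\lambda],\langle j_*U_\xi:\xi<\zeta\rangle\big),\qquad U_\zeta=\{A\subseteq P:z_\zeta\in j(A)\}\qquad(\zeta<\lambda^+)$$
*produces points $z_\zeta\in j(P)$ and $\kappa$-complete ultrafilters $U_\zeta$ on $P$. These satisfy (P1) and (P2) with $\lambda$ and $P$ in place of $a$ and $P_a$.*

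*Proof.* Since $j(\kappa)$ is inaccessible in $M$, it exceeds $\lambda$. So $j[\lambda]$ is a base in $M$, with $\kappa_{j[\lambda]}=\kappa$. The bases $\prec j[\lambda]$ are the sets $j[a]=j(a)$, for $a$ a base in $V$. Each such $a$ carries fewer than $\kappa$ points, so $P^M_{j[\lambda]}=j[P]$. The point $j(y)$ has base $j[a_y]$, and its measures are the $j_*W$ for the measures $W$ of $y$, in the same order. Thus $j$ copies $P$, with all its structure, onto $P^M_{j[\lambda]}$.

Suppose the recursion has succeeded below $\theta\leq\lambda^+$. We check (P1)–(P3) for $(\lambda,\langle U_\xi:\xi<\theta\rangle)$.

* (P1) holds because $j(\alpha)\in j[\lambda]$.
* The hypothesis of (P2) says that $\forall^{U_\xi}x\ (j(x),z_\zeta)\in j(A)$. So $z_\zeta$ has a measure, namely $j_*U_\xi$, for which almost all $x$ satisfy $(x,z_\zeta)\in j(A)$. By the definition of $U_\zeta$, this is the conclusion.
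* (P3) holds because $\ell_{z_\xi}=\xi<\operatorname{otp}R=\operatorname{otp}(j(R)\restriction j[\lambda])$.

Now let $\theta<\lambda^+$. An enumeration of $j[P]$ in $M$ identifies each $j_*U_\xi$ with a subset of $\mathcal P(\lambda)$, so $j_*U_\xi\in M$. By closure, $z_\theta\in M$. It is a copy of the pair just checked, so it is a point in $M$. ∎

We treat $\infty=(\lambda,\langle U_\zeta:\zeta<\lambda^+\rangle)$ as an extra point above all members of $P$. Completeness and (P1) give:

$(*)$ If $z\prec w$, where possibly $w=\infty$, then each measure of $w$ is closed under intersections of $z$-small families and concentrates on points above $z$.

For the second assertion, note that almost every $a_y$ includes $a_z\cup\{|a_z|\}$.

## 3. The forcing

A *stem* is a finite $\prec$-chain in $P$. Let $S$ be the set of stems, so $|S|\leq\lambda$. A *measure of the stem $s$* is a measure of some member of $s\cup\{\infty\}$. Write $s+y$ for $s\cup\{y\}$. By $(*)$, if $W$ is a measure of $s$, then $s+y$ is a stem for $W$-almost all $y$.

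Call $O\subseteq S$ **open** if
$$\forall^W y\ (s+y\in O)\quad\text{for every }s\in O\text{ and every measure }W\text{ of }s.$$
This defines a topology. Our forcing $\mathbb R$ consists of the nonempty open sets, ordered by inclusion.

**Lemma 4.** *Let $W$ and $W'$ be measures of $s$. Suppose that they belong to different members of $s\cup\{\infty\}$, or that $W'$ precedes $W$ in the sequence of one member. If the sets $O_y$ are open and $\forall^W y\ (s+y\in O_y)$, then*
$$\forall^{W'}x\,\forall^W y\ (s+x+y\in O_y).$$

*Proof.* In the first case, openness gives the conclusion with the quantifiers reversed. They commute because, by $(*)$, one of the ultrafilters lives on a set smaller than the completeness of the other.

In the second case, suppose the conclusion fails. By (P2), $W$-almost every $y$ has a measure for which almost all $x$ satisfy $s+y+x\notin O_y$. As $O_y$ is open, $s+y\notin O_y$ for these $y$. This contradicts the hypothesis. ∎

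**Lemma 5 (Prikry property).** *The closure of an open set is open.*

*Proof.* It suffices to show that every regular open set $O$ is closed. Let
$$O'=\{s\in S:\forall^W y\ (s+y\in O)\text{ for some measure }W\text{ of }s\}.$$
Then $O\subseteq O'\subseteq\overline O$. We show that $O'$ is open. Regularity then gives $O'=O$, which says that $S\setminus O$ is open.

Let $W$ witness $s\in O'$, and let $W'$ be any measure of $s$. We need $\forall^{W'}x\ (s+x\in O')$. This is clear if $W'=W$. In the two cases of Lemma 4 it follows from that lemma, with $O_y=O$. In the remaining case $W$ precedes $W'$ in the same sequence. Openness gives $\forall^W y\,\forall^{W'}x\ (s+y+x\in O)$. By (P2), $W'$-almost every $x$ has a measure witnessing $s+x\in O'$. ∎

Let $\|\varphi\|$ be the union of all conditions forcing $\varphi$. It is regular open, so by Lemma 5 **every $\|\varphi\|$ is clopen**. We omit checks on ground model names in formulas.

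For $z\in P$, the set $[z]=\{s\in S:z\in s\}$ is open. Let $S_z$ be the $z$-small space of stems contained in $P_z$, topologized like $S$ but with $z$ in place of $\infty$. With $z$ fixed, for $s\in[z]$, $B\subseteq S$ and $L\subseteq S_z$ put
$$B_s=\{t\in S_z:t\cup(s\setminus P_z)\in B\},\qquad \widehat L=\{r\in[z]:r\cap P_z\in L\}.$$
If $B$ is clopen, then so is the slice $B_s$. If $L$ is open, then so is $\widehat L$, by $(*)$.

**Lemma 6 (Factorization).** *Let $s\in[z]$, and let $\mathcal B$ be a $z$-small family of clopen sets. Then*
$$O=\{r\in[z]:B_r=B_s\text{ for all }B\in\mathcal B\}$$
*is an open neighbourhood of $s$, and $O\cap B=O\cap\widehat{B_s}$ for all $B\in\mathcal B$.*

*Proof.* Let $r\in O$. Adding a point below $z$ to $r$ changes no slice. So consider a measure $W$ of a member of $r\cup\{\infty\}$ above $z$. Let $t\in S_z$ and $B\in\mathcal B$. Since $B$ is clopen, $W$-almost all $y$ satisfy $t\in B_{r+y}\leftrightarrow t\in B_r$. By $(*)$ we may intersect over all pairs $(t,B)$, so $\forall^W y\ (r+y\in O)$. The last assertion holds because $r\in B$ if and only if $r\cap P_z\in B_r$. ∎

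**Corollary 7.** *Suppose $\Vdash\dot\alpha<\kappa_z$. Every nonempty open $L\subseteq S_z$ contains a $t$ such that $t+z\in\|\dot\alpha=\beta\|$ for some $\beta<\kappa_z$.*

*Proof.* Apply Lemma 6 to $s=\{z\}$ and the sets $\|\dot\alpha=\beta\|$. The open set $O\cap\widehat L$ contains $t+z$ for each $t\in L$, so it is a condition. Hence it meets some $B=\|\dot\alpha=\beta\|$, say at $r$. Then $r\cap P_z\in L\cap B_{\{z\}}$. ∎

We will apply these facts in $M$ as follows. Let $\tau_\zeta$ be the finer topology on $S$ obtained by giving $\infty$ only the measures $U_\xi$ with $\xi<\zeta$. The proof of Lemma 3 shows:

$(**)$ $j$ maps $(S,\tau_\zeta)$ homeomorphically onto the space $S_{z_\zeta}$ of $M$. All subsets of this space belong to $M$.

## 4. A club of singulars

Let $G\subseteq\mathbb R$ be generic over $V$. Note that if a family of open sets in $V$ covers a member of $G$, then one of them is in $G$. Put
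$$C=\{z\in P:[z]\in G\},\qquad \bar C=\{\kappa_z:z\in C\}.$$
Then $C$ is a $\prec$-chain. By density and (P1) for $\infty$, the set $\bar C$ is unbounded in $\kappa$. Call $z\in C$ a *limit* if $C\cap P_z$ is nonempty and has no greatest element.

**Lemma 8.** *Let $z\in C$ be a limit.*

(i) *$a_z=\bigcup\{a_y:y\in C\cap P_z\}$.*

(ii) *If $R\in V$ well-orders a subset of $\lambda$ and $\ell_z\leq\operatorname{otp}(R\restriction a_z)$, then $\ell_y<\operatorname{otp}(R\restriction a_y)$ for all sufficiently large $y\in C\cap P_z$.*

*Proof.* For (i), fix $\alpha\in a_z$ and let $A=\{y\in P:\alpha\in a_y\}$. For (ii), let $A=\{y\in P:\ell_y<\operatorname{otp}(R\restriction a_y)\}$. By (P1) or (P3) respectively, every measure of every member of $A\cup\{z\}$ concentrates on $A$. We show that $A$ contains a final segment of $C\cap P_z$.

For $s\in[z]$, let the *gap* of $s$ consist of the points below $z$ and above all members of $s\cap P_z$. Let $O_s$ be the set of stems $r\supseteq s$ all of whose points in this gap lie in $A$. Then $O_s$ is open. Indeed, for $r\in O_s$, the measures of $z$ and of the points of $r$ in the gap concentrate on $A$, and all other measures of $r$ concentrate outside the gap.

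Since $s\in O_s$, these sets cover $[z]$, so some $O_s$ is in $G$. Then $s\subseteq C$. Every $y\in C$ in the gap of $s$ lies in $A$, because $[y]$ meets $O_s$. ∎

**Proposition 9.** *$\bar C$ is club in $\kappa$, and its limit points below $\kappa$ are singular in $V[G]$.*

*Proof.* Let $\delta<\kappa$ be a limit point of $\bar C$, and let $z\in C$ be least with $\kappa_z\geq\delta$. Then $z$ is a limit, and Lemma 8(i) gives $\kappa_z=\delta$. So $\bar C$ is closed.

Suppose $\delta$ is regular in $V[G]$. Enumerate $C\cap P_z$ increasingly as $\langle y_i:i<\delta\rangle$. In $V$, choose a well-order $R$ of a subset of $a_z$ in type $\ell_z$. Let $R_\alpha$ denote its initial segment below $\alpha$. By Lemma 8(ii), for all large $i$ there is $h(i)\in a_{y_i}$ with
$$\ell_{y_i}=\operatorname{otp}(R_{h(i)}\restriction a_{y_i}).$$
By Lemma 8(i), the $a_{y_i}$ form a continuous chain of sets of size less than $\delta$. So by Fodor's lemma, $h$ has a constant value $\alpha$ on a stationary set $T\subseteq\delta$.

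Take $i\in T$ that is a limit point of $T$. Lemma 8(ii), applied to $y_i$ and $R_\alpha$, gives $\ell_{y_k}<\operatorname{otp}(R_\alpha\restriction a_{y_k})$ for all large $k<i$. But equality holds for all $k\in T$, a contradiction. ∎

## 5. The model $N$

Let $\mathcal G$ be the group of permutations of $\lambda$ that fix $\kappa$ pointwise. It acts on $P$ by recursion:
$$\pi(a,\langle W_\xi\rangle_\xi)=(\pi[a],\langle\pi W_\xi\rangle_\xi),\qquad \pi W=\{\pi[X]:X\in W\}.$$
The action preserves $\prec$, and $\kappa_{\pi z}=\kappa_z$. If $\pi$ fixes $a_z$ pointwise, then it fixes $z$ and every point below $z$.

By induction, $\pi U_\zeta=U_\zeta$ for all $\zeta$. Indeed, $j(\pi)$ preserves $j[\lambda]$ and sends $j_*U_\xi$ to $j_*(\pi U_\xi)=j_*U_\xi$ for $\xi<\zeta$. So it fixes $z_\zeta$, and hence $A\in U_\zeta$ if and only if $\pi[A]\in U_\zeta$. Thus $\mathcal G$ acts on $S$ by homeomorphisms, and on $\mathbb R$ by automorphisms.

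For $E\in[\lambda]^{<\kappa}$, let $\operatorname{fix}(E)$ be the pointwise stabilizer of $E$ in $\mathcal G$. These groups generate a normal $\kappa$-complete filter. A name, or a subset of $P$, is *symmetric* if it is invariant under some $\operatorname{fix}(E)$. Let $N\subseteq V[G]$ be the resulting symmetric extension. The name $\{([z],\check\kappa_z):z\in P\}$ is fixed by $\mathcal G$, so $\bar C\in N$.

**Lemma 10.** *Conditions (a) and (b) of Lemma 2 hold for $K=K^+=V$, $H=G$ and $K'=N$.*

*Proof.* (b) Fix $z\in C$ with $\kappa_z>\mu$, and let $\dot X$ name a subset of $\mu$. The neighbourhoods that Lemma 6 provides for the family $\{\|i\in\dot X\|:i<\mu\}$ cover $[z]$, so one of them is in $G$. Hence
$$\dot X^G=\{i<\mu:\widehat{L_i}\in G\}$$
for some sequence $\langle L_i:i<\mu\rangle\in V$ of open subsets of $S_z$. There are fewer than $\kappa$ such sequences. Each $\widehat{L_i}$ is invariant under $\operatorname{fix}(a_z)$, so $\dot X^G\in N$.

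(a) Let $\dot f$ name a function from $\mu$ into a set of $V$. For $i<\mu$, the set $D_i=\bigcup_v\|\dot f(i)=v\|$ is dense and open. Its $\tau_\zeta$-closure increases with $\zeta$, so it is eventually constant, since $|S|\leq\lambda$. The final value is $\tau_\zeta$-closed for all large $\zeta$. It is therefore closed, and so equals $S$. Fix $\zeta<\lambda^+$ such that every $D_i$ is $\tau_\zeta$-dense.

If $t\in D_i$, then $j(t)+z_\zeta\in j(D_i)$, because $D_i$ is open. By $(**)$, it follows that $U_\zeta$-almost every $z$ has the following property:
$$\kappa_z>\mu,\ \text{ and }\ \{t\in S_z:t+z\in D_i\}\text{ is dense in }S_z\text{ for all }i<\mu.$$
Given a condition $O_0$, take $s\in O_0$ and such a $z$ above $s$ with $s+z\in O_0$. Let
$$Y=\{v:t+z\in\|\dot f(i)=v\|\text{ for some }i<\mu\text{ and }t\in S_z\}.$$
Then $|Y|<\kappa$. For each $i$, the slice of $\|\dot f(i)\in Y\|$ at $s+z$ is closed and dense, so it is all of $S_z$. By Lemma 6, some neighbourhood $O$ of $s+z$ is contained in every $\|\dot f(i)\in Y\|$. Thus $O\cap O_0$ is a condition forcing $\operatorname{ran}\dot f\subseteq Y$. ∎

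So the conclusions of Lemma 2 hold for $N\subseteq V[G]$. In particular $V_\kappa^N=V_\kappa^{V[G]}$, and by Proposition 9, $\kappa$ is not Mahlo in $N$.

## 6. The normal measure

**Lemma 11.** *There is $\rho<\lambda^+$ such that every symmetric $A\subseteq P$ lying in $\bigcap_{\xi<\rho}U_\xi$ lies in $\bigcap_{\xi<\lambda^+}U_\xi$.*

*Proof.* Given $E\in[\lambda]^{<\kappa}$, enlarge $E\cup\kappa$ to a set $E'\subseteq\lambda$ by adding $\kappa$ new elements. Any point can be moved by a member of $\operatorname{fix}(E)$ to a point whose base is contained in $E'$. There are at most $\kappa$ such points. So $\operatorname{fix}(E)$ has at most $\kappa$ orbits on $P$, and at most $2^\kappa=\lambda$ invariant sets.

As $\lambda^{<\kappa}=\lambda$, there are at most $\lambda$ symmetric sets in all. For each one that is missing from some $U_\xi$, choose such a $\xi$. Let $\rho$ exceed all the chosen ordinals. ∎

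Fix this $\rho$. Let $\mathcal N$ be the set of symmetric names $\dot X\subseteq\mathbb R\times\{\check\alpha:\alpha<\kappa\}$. Every subset of $\kappa$ in $N$ has a name in $\mathcal N$. For $\dot X\in\mathcal N$, define
$$m(\dot X)=\big\{s\in S:\forall^{U_\rho}z\ \big(s+z\in\|\kappa_z\in\dot X\|\big)\big\}.$$
Since $U_\rho$ is invariant, $\pi[m(\dot X)]=m(\pi\dot X)$ for all $\pi\in\mathcal G$.

**Lemma 12.** *$m(\dot X)$ is open.*

*Proof.* Let $s\in m(\dot X)$ and $A=\{y\in P:s+y\in m(\dot X)\}$. By Lemma 4, every measure of a member of $s$ concentrates on $A$, and so does every $U_\xi$ with $\xi<\rho$. The set $A$ is symmetric, since it is invariant under every $\pi$ that fixes $\dot X$ and $s$. By Lemma 11, $A$ lies in every $U_\xi$. ∎

**Proposition 13.** *The set $\mathcal U=\{\dot X^G:\dot X\in\mathcal N,\ m(\dot X)\in G\}$ belongs to $N$ and is a normal measure on $\kappa$ there.*

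*Proof.* The name $\{(m(\dot X),\dot X):\dot X\in\mathcal N,\ m(\dot X)\neq\varnothing\}$ is fixed by $\mathcal G$, so $\mathcal U\in N$. For $\dot X,\dot Y,\dot Z\in\mathcal N$, openness of $\|\dot X\cap\dot Y\subseteq\dot Z\|$ gives
$$\|\dot X\cap\dot Y\subseteq\dot Z\|\cap m(\dot X)\cap m(\dot Y)\subseteq m(\dot Z).$$
Also $m(\varnothing)=\varnothing$, and by (P1), $m(\check X)=S$ for every final segment $X$ of $\kappa$. So in $N$, $\mathcal U$ is a proper filter containing the final segments.

Let $f\in N$ be regressive. Take a symmetric name $\dot f$ for it that is forced to be regressive; this can be arranged by letting it name the zero function otherwise. Let $\dot X_\beta\in\mathcal N$ name $\dot f^{-1}\{\beta\}$. By Lemma 1 and genericity, it suffices to show that every condition $O$ meets some $m(\dot X_\beta)$.

By $(**)$, $j[O]$ is a nonempty open subset of $S_{z_\rho}$ in $M$. In $M$ it is forced that $j(\dot f)(\kappa)<\kappa=\kappa_{z_\rho}$. Corollary 7, applied in $M$, gives $s\in O$ and $\beta<\kappa$ with
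$$j(s)+z_\rho\in\|j(\dot f)(\kappa)=\beta\|^M.$$
By the definition of $U_\rho$, this says that $s\in m(\dot X_\beta)$. ∎

This proves all assertions of the Theorem about $N$.

## 7. The model $N'$

In $V[G]$, let $\langle\gamma_i:i<\kappa\rangle$ enumerate the club consisting of $\omega$ and those limit points of $\bar C$ that are strong limit cardinals. Put $\theta_i=2^{\gamma_i}$. Let
$$\mathbb Q=\prod_{i<\kappa}\operatorname{Col}(\theta_i^+,\gamma_{i+1}),$$
with supports bounded in $\kappa$. The $i$th factor consists of the partial functions from $\theta_i^+$ to $\gamma_{i+1}$ of size at most $\theta_i$. Since $N$ contains $\bar C$ and $V_\kappa^{V[G]}$, it computes the same $\mathbb Q$. Let $H\subseteq\mathbb Q$ be generic over $V[G]$.

In $N$, let the group of sequences $\langle\sigma_i:i<\kappa\rangle$, where $\sigma_i$ is a permutation of $\theta_i^+$, act on the domains of conditions. Let $\Gamma_i$ be the subgroup of sequences that are trivial below $i$. The $\Gamma_i$ generate a normal $\kappa$-complete filter. Let $N'$ be the symmetric extension of $N$ given by this system and $H$.

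Two successive symmetric extensions form a single one whenever the second system has a hereditarily symmetric name fixed by the whole first group [8, §3, Factorization Theorem]. Our second system is definable in $N$ from $\bar C$, whose name is fixed by $\mathcal G$. So $N'$ is also a symmetric extension of $V$.

**Lemma 2 applies** with $K=N$, $K^+=V[G]$ and $K'=N'$. Given $\mu<\kappa$, choose $i$ with $\mu\leq\theta_i$. In $V[G]$ we have $\mathbb Q\cong\mathbb Q_{<i}\times\mathbb Q_{\geq i}$. Here $|\mathbb Q_{<i}|\leq\theta_i$, and $\mathbb Q_{\geq i}$ is closed under descending sequences of length less than $\theta_i^+$. Easton's lemma [7, Lemma 15.19] says that, for such a product, every function from $\theta_i$ into the ground model is already added by the first factor. This gives (a). It also shows that each subset of $\mu$ has a nice $\mathbb Q_{<i}$-name. There are fewer than $\kappa$ such names. They lie in $N$ and are fixed by $\Gamma_i$, which gives (b).

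Hence $N'\models\mathsf{DC}_{<\kappa}$, $\kappa$ is inaccessible in $N'$, and $V_\kappa^{N'}=V_\kappa^{V[G][H]}\models\mathsf{ZFC}$.

**No $\delta<\kappa$ is inaccessible or measurable in $N'$.** By the agreement on $V_\kappa$, such a $\delta$ would be inaccessible in $V[G][H]$, and hence in $V[G]$. Each $\gamma_i$ is either $\omega$ or singular, so $\gamma_i<\delta<\gamma_{i+1}$ for some $i$. Then $\theta_i^+<\delta$, and $H$ collapses $\delta$, a contradiction.

**$\mathcal U$ generates a normal measure in $N'$.** Let $f\in N'$ be regressive, with a name $\dot f\in N$ fixed by $\Gamma_i$. If $q\Vdash(\alpha,\beta)\in\dot f$, then $q\restriction i$ forces the same. Indeed, given any extension $r$ of $q\restriction i$, some member of $\Gamma_i$ moves $q$ to a condition compatible with $r$. It can be chosen in $V[G]$ with bounded support, and then it lies in $N$.

Work in $N$. For $p\in\mathbb Q_{<i}$, let $f_p(\alpha)$ be the least $\beta<\alpha$ with $p\Vdash(\alpha,\beta)\in\dot f$, if there is one. Exactly one of the sets $\kappa\setminus\operatorname{dom}f_p$ and $f_p^{-1}\{\beta\}$, for $\beta<\kappa$, lies in $\mathcal U$. Call it $Y_p$. Since $\mathbb Q_{<i}$ can be well-ordered in type less than $\kappa$, the set $Y=\bigcap_pY_p$ is in $\mathcal U$.

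Take a nonzero $\alpha\in Y$ and $p\in H\cap\mathbb Q_{<i}$ forcing $(\alpha,f(\alpha))\in\dot f$. Then $f_p$ is defined and constant on $Y$. It agrees with $f$ there, because $p\in H$. By Lemma 1, the filter generated by $\mathcal U$ in $N'$ is a normal measure.

This completes the proof of the Theorem. ∎
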